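# Resistivity and Hall resistance of small polarons in doped magnets above the Curie temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

The resistivity and Hall resistance of a paramagnetic polaron conductor are derived from the ionization energies of its individual ions, within Holstein's non-adiabatic model. The Friedman–Holstein Hall mobility of the pure crystal is shown to be a sharp upper bound in two and three dimensions. The bound holds at every temperature and filling and for every arrangement of ions and core spins, with Pauli blocking treated exactly. For dilute carriers in a random triangular-lattice alloy of finitely many species, the activation energy of the Hall coefficient is obtained exactly at every composition away from a percolation threshold. In a binary alloy it is two thirds of the resistivity activation energy in two doping ranges and larger in a third. In three dimensions the Hall law is obtained for dilute dopants of any ionization energy, and for traps up to their percolation threshold.

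## 1. Introduction

Above the Curie temperature, doped manganites conduct with an activation energy that changes with composition. Arulsamy [1] proposed that one parameter controls this change and also accounts for polaron formation. It is an ionization energy $E_I$, estimated by averaging over the ions present. Assuming a scattering rate proportional to $T^2$, he obtained in $d$ dimensions

$$\rho\propto T^{2-d/2}e^{\beta(E_I-E_F)},\qquad R_H\propto T^{-d/2}e^{\beta(E_I-E_F)},\tag{1}$$

where $\beta=1/k_BT$. The two quantities share one activation energy, so the Hall mobility $\mu_H=R_H/\rho$ is not activated. The dependence of $E_I$ on composition is postulated.

Microscopic polaron theory gives a different answer even for a pure crystal. A small polaron hops over a barrier $W$, and its Hall effect comes from interference on triads of sites [2]. For a triangular lattice with spacing $a$ and transfer integral $J$, Friedman and Holstein [3] found

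$$\mu_{FH}=\frac{ea^2}{\hbar}\,J\Big(\frac{\pi\beta}{12W}\Big)^{1/2}e^{-\beta W/3}.\tag{2}$$

The activation energy of $R_H$ is then two thirds that of $\rho$. Jaime *et al.* [4] observed this ratio in Gd-doped La$_{2/3}$Ca$_{1/3}$MnO$_3$, although that material is a heavily substituted alloy.

With disorder, the resistivity is governed by percolation [5]. The Hall effect has been estimated by assuming that rare optimal triads sit at junctions of the current paths [6]. Such estimates depend on how the average is taken [7]. For variable-range hopping they disagree with one another and with simulations [8]. They also treat Pauli blocking in mean field, which can change activation energies [9]. I know of no proved law for the Hall coefficient of disordered polarons.

The closest exact results concern continuum composites. There the Hall response is an average of cofactors of the local field [10]. Its sign is preserved in two dimensions [11] but not in three [12], and the Hall mobility of an isotropic composite cannot exceed that of its phases [13]. These results assume a local Hall coefficient for each phase, and do not address triads of unlike ions or many-carrier hopping.

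In this paper, Eq. (1) is replaced by laws derived from the hopping rates. Section 2.3 shows that disorder can never raise $|\mu_H|$ above Eq. (2). Sections 2.4 and 2.5 give the activation energies of $\rho$ and $R_H$ for a doped layer. The first is the known percolation law, and the second, Eq. (20), is the main result. Section 2.6 treats doping in three dimensions.

## 2. Theoretical details

### 2.1. Hopping rates based on ionization energies

Take a periodic sample of volume $\Omega$ of the triangular ($d=2$) or face-centred cubic ($d=3$) lattice, with nearest-neighbour distance $a$. Ion $i$ holds at most one carrier, in the relaxed level $\varepsilon_i=-I_i$, where $I_i$ is its ionization energy in the crystal. The transfer integrals satisfy $0<|J_{ij}|\le J$. This includes double exchange, $J_{ij}=J\langle z_i|z_j\rangle$, with arbitrary frozen core spinors $z_i$.

A configuration of carriers has energy $H=\sum\varepsilon_in_i$ and probability $e^{-\beta H}/Z$. This is Fermi–Dirac statistics at fixed carrier number.

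Each ion is coupled to a classical oscillator with polaron binding energy $2W$. The instantaneous levels $y_i$ are independent Gaussian variables of variance $4W/\beta$. Their mean is $\varepsilon_i-2W$ on occupied sites and $\varepsilon_i+2W$ on empty ones. The rate of a hop $i\to j$, and its flux-odd correction through a third site $k$, are [2,3]

$$\frac{2\pi}{\hbar}|J_{ij}|^2\langle\delta(y_i-y_j)\rangle,\qquad \frac{4\pi^2}{\hbar}\,\mathrm{Im}(J_{ij}J_{jk}J_{ki})\,\langle\delta(y_i-y_j)\delta(y_i-y_k)\rangle .\tag{3}$$

These rates define the model. I keep the part of the second rate that is linear in the magnetic field $\mathbf B$, which gives the ordinary Hall effect. An overall sign is fixed so that the pure crystal has $\mu_H>0$.

Regard the configurations as the vertices of a graph.

- A *bond* $\ell$ joins two configurations that differ by one hop, of displacement $\mathbf r_\ell$.
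- A *triad* $t$ consists of three configurations in which one carrier, or one vacancy, occupies in turn the corners of an elementary triangle. The triangle has vector area $\mathbf S_t$.

Exchanging particles and holes sends $J_{ij}$ to $-J_{ij}^*$ and leaves $\mathrm{Im}(J_{ij}J_{jk}J_{ki})$ unchanged. A vacancy therefore circulates exactly as a carrier does [14].

The Gaussian integrals in Eq. (3) give the equilibrium flow in each direction across a bond,

$$c_\ell=\frac{|J_\ell|^2}{\hbar Z}\Big(\frac{\pi\beta}{4W}\Big)^{1/2}e^{-\beta G_{12}},\qquad G_{12}=\frac{H_1+H_2}{2}+W+\frac{(H_1-H_2)^2}{16W}.\tag{4}$$

The interference adds a flow $\gamma_t=\Gamma_t\,e\,\mathbf B\cdot\mathbf S_t/\hbar$ along each side of a triad in the cyclic direction, and $-\gamma_t$ in the reverse direction. Here

$$\Gamma_t=\frac{\pi\beta\,\mathrm{Re}(J_{12}J_{23}J_{31})}{2\sqrt3\,\hbar WZ}\,e^{-\beta G_{123}},\qquad G_{123}=\bar H+\frac{4W}{3}+\frac{D_t}{8W},\tag{5}$$

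$\bar H$ is the mean of the three energies, and $D_t=\sum_k(H_k-\bar H)^2$. Since $\sum_{k<l}(H_k-H_l)^2=3D_t$,

$$G_{123}-\tfrac13(G_{12}+G_{23}+G_{31})=\frac W3+\frac{D_t}{16W}.\tag{6}$$

It follows that

$$|\Gamma_t|\le\kappa\,(c_{12}c_{23}c_{31})^{1/3}e^{-\beta D_t/16W},\qquad \kappa=J\Big(\frac{\pi\beta}{3W}\Big)^{1/2}e^{-\beta W/3},\tag{7}$$

with equality when all $J_{ij}=J$.

### 2.2. Harmonic coordinates

Let $\mathbf v_\ell=\mathbf r_\ell+\nabla_\ell\boldsymbol\chi$ minimize $\sum c_\ell|\mathbf v_\ell|^2$ over vector functions $\boldsymbol\chi$ of the configuration. Then $c_\ell\mathbf v_\ell$ is divergence-free. Locally $\mathbf v$ is the increment of a harmonic coordinate $\mathbf X$. The *harmonic area* of a triad is $\mathbf A_t=\frac12\mathbf v_{12}\times\mathbf v_{13}$.

Apply a weak electric field $\mathbf E$ to carriers of charge $q=\pm e$. Let $\phi$ be the electrochemical potential of a configuration, in units of $k_BT$. The two-site flow from 1 to 2 is $c_{12}(\phi_1-\phi_2)$.

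The three-site flow from 1 to 2 is $\gamma_t(e^{\phi_1}+e^{\phi_2})$, times a field-dependent factor common to the three sides. A pure circulation has neither divergence nor net displacement and can be dropped. To first order in $\mathbf E$, what remains is $-\gamma_t\phi_3$.

The total flow is divergence-free, so the current is unchanged if each displacement $\mathbf r_\ell$ is replaced by $\mathbf v_\ell$. In the two-site part, $\phi_1-\phi_2$ may then be replaced by $\beta q\mathbf E\cdot\mathbf v_{12}$, because the difference is a gradient. In the three-site part the same replacement is correct to first order in $\mathbf B$. The current density is therefore

$$\mathbf j=\frac{e^2\beta}{\Omega}\Big[\sum_\ell c_\ell(\mathbf E\cdot\mathbf v_\ell)\mathbf v_\ell+2\sum_t\gamma_t\,\mathbf E\times\mathbf A_t\Big].\tag{8}$$

This is a many-carrier lattice form of Bergman's formula [10].

Let $\sigma$ and $\sigma_H$ be the coefficients of $\mathbf E$ and $\mathbf E\times\mathbf B$, averaged over the orientation of the sample. For $d=2$, $\mathbf B$ is normal to the layer. Then

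$$\sigma=\frac{e^2\beta}{d\,\Omega}\sum_\ell c_\ell|\mathbf v_\ell|^2,\qquad \mu_H=\frac{\sigma_H}{\sigma}=\frac{k_d\,e}{\hbar}\,\frac{\sum_t\Gamma_t\,\mathbf S_t\cdot\mathbf A_t}{\sum_\ell c_\ell|\mathbf v_\ell|^2},\tag{9}$$

with $k_2=4$ and $k_3=2$. For an isotropic sample, $\rho=1/\sigma$ and $R_H=\mu_H\rho$.

### 2.3. Upper limit on the Hall mobility

Let the sides of a triad have conductances $c_1,c_2,c_3$ and vectors $\mathbf v_1+\mathbf v_2+\mathbf v_3=0$. Then $\sum c_k|\mathbf v_k|^2=\mathrm{tr}(MN)$, where $N$ is the Gram matrix of $\mathbf v_1,\mathbf v_2$ and

$$M=\begin{pmatrix}c_1+c_3&c_3\\c_3&c_2+c_3\end{pmatrix}.$$

Use $\mathrm{tr}(MN)\ge2\sqrt{\det M\det N}$ and then the inequality of the means. This gives the weighted Weitzenböck inequality

$$\sum_{\ell\in t}c_\ell|\mathbf v_\ell|^2\ge4\sqrt{c_1c_2+c_2c_3+c_3c_1}\,|\mathbf A_t|\ge4\sqrt3\,(c_1c_2c_3)^{1/3}|\mathbf A_t|.\tag{10}$$

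The geometric mean here is the same one that appears in Eq. (7). Hence

$$|\Gamma_t||\mathbf A_t|\le\frac{\kappa}{4\sqrt3}\,e^{-\beta D_t/16W}\sum_{\ell\in t}c_\ell|\mathbf v_\ell|^2 .\tag{11}$$

Each lattice edge lies in $m$ triangles, with $m=2$ for the triangular lattice and $m=4$ for fcc. Each triangle completes a given bond to exactly one triad. This is a carrier triad if the third corner is empty and a vacancy triad if it is occupied. Summing Eq. (11) over triads of area at most $s$ gives

$$|\mu_H|\le\frac{k_d\,m\,s}{4\sqrt3}\,\frac{e\kappa}{\hbar}.\tag{12}$$

For both lattices $k_dm=8$ and $s=\sqrt3a^2/4$, so the right side is exactly Eq. (2).

In the pure crystal with $J_{ij}=J$, all $c_\ell$ are equal and the displacements of the hops available from any configuration sum to zero. Then $\mathbf v=\mathbf r$, and every inequality above is an equality.

**Result 1.** *For every temperature, filling, set of ionization energies and frozen spin configuration, on either lattice,*

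$$|\mu_H|\le\mu_{FH}.\tag{13}$$

*The pure crystal with $J_{ij}=J$ attains the bound at every filling. On any other lattice with at most $m$ triangles per edge, each of area at most $s$, Eq. (12) holds.*

### 2.4. Resistivity of a doped layer

From here on $J_{ij}=J$, and the carriers are non-degenerate, as in Ref. [1]. Configurations are then sites, $H=\varepsilon_i$, and $1/Z$ is replaced by $e^{\beta E_F}$. The levels are independent and identically distributed. The sample size tends to infinity before any limit in $\beta$ is taken. Sums become expectations per site, written $\langle\sum\cdot\rangle$, and $\mathbf v$ is a stationary gradient field with mean $\mathbf r_\ell$.

Two known facts will be used.

**(F1)** At fixed $\beta$, the minimal energy per site on a torus converges to its infinite-volume value [15]. Comparing both minimizers with one local trial function shows that $\mathbf v_\ell$ then converges in mean square on each bond.

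**(F2)** On a triangulated torus with positive conductances, the harmonic coordinate, extended linearly over each triangle, is an orientation-preserving homeomorphism of the plane. This is the toroidal form of Tutte's theorem [16].

There is also a sum rule. Sum $\mathbf A_t$ over a close-packed plane of a torus. The terms quadratic in $\boldsymbol\chi$ cancel between adjacent triangles, and the linear terms cancel around each site. So for $d=2$ and $d=3$,

$$\Big\langle\sum\mathbf S_t\cdot\mathbf A_t\Big\rangle=\Big\langle\sum|\mathbf S_t|^2\Big\rangle .\tag{14}$$

For $d=2$, (F2) shows that every harmonic area $A_t$ is non-negative. With Eq. (14), this gives $\sigma_H>0$ at all temperatures.

Now take $d=2$ and $a=1$. Let the levels take finitely many values, each with positive concentration. Call the lowest level $\varepsilon_-$ *deep* and the highest level $\varepsilon_+$ *shallow*, and assume $0<\varepsilon_+-\varepsilon_-<4W$. The barrier in Eq. (4) is then strictly increasing in each level.

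Given a number $G_*$, call a bond *strong*, *critical* or *weak* according as its barrier is below, equal to or above $G_*$. Bonds that are not weak are *open*. Call the composition *regular* if, for some $G_*$, both of the following have diameters with exponential tails:

- clusters of strong bonds;
- clusters of triangles joined across weak bonds.

This is the usual statement that the alloy is not at a percolation threshold, and $G_*$ is the percolation barrier. Regularity is assumed in this subsection and the next, and is checked for binary alloys in Sec. 3.1.

Put $\hat c_\ell=e^{\beta(G_*-G_\ell)}$ and $Q=\langle\sum\hat c|\mathbf v|^2\rangle$. Below, $\beta$ is large and $C$ denotes constants independent of $\beta$.

**Step 1: bounds on the local field.** The trial coordinate that collapses each strong cluster to its centroid gives $Q\le C$.

A weak bond lies inside a circuit $\mathcal C$ of open bonds, namely the outer boundary of its cluster of triangles. By the maximum principle,

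$$|\mathbf v_\ell|\le\sum_{f\in\mathcal C}|\mathbf v_f|.\tag{15}$$

For a strong bond, each component of the current $\hat c\,\mathbf v$ is at most the total current entering its cluster. That current enters through bonds with $\hat c\le1$.

Suppose the relevant cluster has diameter at most $R$. By Cauchy–Schwarz, $|\mathbf v_\ell|^2$ in the weak case, or $|\hat c_\ell\mathbf v_\ell|^2$ in the strong case, is at most $CR^2\sum\hat c|\mathbf v|^2$, summed over a ball of radius $R+3$. This contributes at most $CR^4$ to the expectation.

The opposite event has probability at most $Ce^{-R/C}$ and is decided by the ions within distance $R+2$. Working on a torus, redraw those ions independently (compare Ref. [17]), and let $\hat c',\mathbf v'$ be the new fields. Kirchhoff's law for the two networks gives

$$\sum\hat c\,|\mathbf v-\mathbf v'|^2=\sum(\hat c'-\hat c)\,\mathbf v'\cdot(\mathbf v-\mathbf v').\tag{16}$$

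All conductances lie within a factor $e^{C\beta}$ of one another. So $\sum|\mathbf v|^2\le e^{C\beta}\sum|\mathbf v'|^2$, where both sums run over the ball.

The field $\mathbf v'$ has the same law as $\mathbf v$ and is independent of the event. The event therefore contributes at most $e^{C\beta}R^2e^{-R/C}$. Take $R$ to be a large multiple of $\beta$ and use (F1). For bonds of barrier $G$,

$$\mathbb E\big[|\mathbf v_\ell|^2;\,G_\ell=G\big]\le C\beta^4e^{-2\beta(G_*-G)_+},\tag{17}$$

where $x_+=\max(x,0)$.

**Step 2: the low-temperature limit.** By Eq. (17), the non-critical bonds carry energy at most $Ce^{-\beta/C}$.

Apply Eq. (16), averaged per site, to two inverse temperatures that differ by at most 1. The conductances then differ only on non-critical bonds, and only by bounded factors. The two fields therefore differ by at most $Ce^{-\beta/C}$ in energy norm. So $\mathbf v$ converges in mean square on open bonds as $\beta\to\infty$, and its limit vanishes on strong bonds.

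Inside a circuit $\mathcal C$, the coordinate $\mathbf X$ is an average of its values on $\mathcal C$. The weights are bounded ratios of finite sums of exponentials in $\beta$, so they converge. Thus $\mathbf v$ also converges in probability on weak bonds. It converges in mean as well, by Eq. (15) and $\sum_f\mathbb P(f\in\mathcal C)^{1/2}<\infty$.

The limit $\mathbf X^\infty$, normalized to vanish at the origin, has stationary integrable increments with mean $\mathbf r_\ell$. If these vanished on all critical bonds, they would vanish everywhere by Eq. (15). Hence $Q$ has a finite positive limit, and Eq. (9) gives the percolation law [5]

$$\rho\sim\text{const}\cdot T^{3/2}\,e^{\beta(G_*-E_F)}.\tag{18}$$

### 2.5. Hall resistance of a doped layer

Consider triads with levels $\varepsilon_1\le\varepsilon_2\le\varepsilon_3$. Their two best bonds are 12 and 13. Put

$$\Lambda=(G_*-G_{12})_++(G_*-G_{13})_+ .$$

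The aim is to show that

$$C^{-1}e^{-\beta\Lambda}\le\mathbb E\big[A_t;\ t\text{ has levels }\varepsilon_1,\varepsilon_2,\varepsilon_3\big]\le C\beta^4e^{-\beta\Lambda}.\tag{19}$$

The upper bound follows from Eq. (17) and Cauchy–Schwarz. The lower bound is the point that optimal-triad estimates assume, and it takes four steps.

**Step 1: connected half-plane preimages.** By (F1), (F2) and a diagonal subsequence, $\mathbf X^\infty$ is almost surely a locally uniform limit of homeomorphisms of the plane.

Following Ref. [18], call a site $i$ good if

$$|\mathbf X^\infty(i+k\mathbf e)-\mathbf X^\infty(i)-k\mathbf e|\le K+|k|/100$$

for all integers $k$ and both primitive vectors $\mathbf e$. For large $K$, the ergodic theorem gives good sites a positive density on both axes.

For large $R$, choose a good site on each of the four half-axes, at a distance between $R$ and $2R$. The lines through them, parallel to the other axis, bound a parallelogram. On its boundary, $|\mathbf X^\infty(\mathbf r)-\mathbf r|\le R/10$.

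Let $V=\boldsymbol\xi\cdot\mathbf X^\infty$ for any $\boldsymbol\xi\ne0$. The last estimate shows that $V$ is not constant.

It also shows that $\{V>\lambda\}$ is connected. Take two points of this set, and pull back the segment between their images by an approximating homeomorphism. The resulting curve cannot reach the boundary of a large parallelogram, whose image is far from the segment. Inside the parallelogram the convergence is uniform, so $V>\lambda$ along the curve. The same argument applies to $\{V<\lambda\}$.

**Step 2: a test arrangement.** Use coordinates along primitive vectors at $60^\circ$. Let the triad have corners

$$i_1=(1,0),\qquad i_2=(0,1),\qquad i_3=(0,0),$$

and define the *tips*

$$p_1=(2,0),\qquad p_2=(-1,2),\qquad p_3=(0,-1).$$

The $k$-th *wedge* is the lattice cone with apex $p_k$ spanned by the two vectors $i_k-i_j$, $j\ne k$. The following properties can be read off from the coordinates.

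- The wedges are at least three steps apart, and the gaps between them widen linearly.
- The only wedge site adjacent to $i_k$ is $p_k$.
- Each of the six other outer neighbours of the triad is adjacent to a tip.

Inside a hexagon of radius $R$, put deep ions on the wedges and shallow ions everywhere else, including the triad. Deep–deep bonds are open, and shallow–shallow bonds are not strong. For a large fixed $R$, the following hold with probability at least $1/2$:

1. each tip is joined to infinity by an open path inside its wedge;
2. no strong cluster meets two wedges.

Indeed, a failure requires a chain of weak bonds cutting a wedge, or a path of strong bonds crossing a gap, at some distance $r\ge R-1$. Such a chain or path has diameter at least $r/C$. It was already present before the hexagon was overwritten, because overwriting only lowers barriers within the wedges and only raises them within the gaps. By regularity, failure has probability at most $\sum_{r\ge R-1}Cre^{-r/C}$.

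Call an arrangement with these properties $\omega_0$. Such arrangements have positive probability.

**Step 3: the limiting area in $\omega_0$ is positive.** The bond $i_kp_k$ is exponentially stronger than the five other bonds at $i_k$. Hence $\mathbf X^\infty(i_k)=\mathbf X^\infty(p_k)$. If the limiting area were zero, some $V=\boldsymbol\xi\cdot\mathbf X^\infty$ would take a single value $\lambda$ on the triad and on the three tips.

Contract each strong cluster to a *node*, count the other sites as nodes too, and join nodes by critical bonds. Weak bonds carry no current in the limit, so $V$ obeys Kirchhoff's law on this graph. By Step 2, three disjoint infinite paths start at the nodes of the tips.

Call a node *mixed* if $V=\lambda$ there and $V\ne\lambda$ at some neighbour. By Kirchhoff's law, a mixed node has neighbours both above and below $\lambda$.

No set of at most two nodes separates the tips from the mixed nodes. Suppose one did. One of the three infinite paths avoids the set. After the set is removed, the component of this path contains no mixed node, so $V=\lambda$ throughout it. That component contains every sufficiently distant open circuit around the origin. Such circuits exist because the weak clusters are finite. The maximum principle would then make $V$ constant, contrary to Step 1.

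Menger's theorem now gives three disjoint paths from the nodes of the tips to mixed nodes. Stop each at its first mixed node, so that $V=\lambda$ along it.

Attach $i_k$ to the $k$-th path. It cannot lie on another path, since either it belongs to the node of $p_k$ or its five other bonds are weak.

Each of the three paths now touches three disjoint connected sets: the interior of the triad, $\{V>\lambda\}$ and $\{V<\lambda\}$. This draws $K_{3,3}$ in the plane, which is impossible, as in Tutte's argument [16]. Thus $A_t(\omega_0)$ has a positive limit.

**Step 4: inserting the required ions.** Replace the ions at $i_1,i_2,i_3$ by ions with levels $\varepsilon_1,\varepsilon_2,\varepsilon_3$, and call the result $\omega$. This can only raise conductances, and it affects fifteen bonds. We raise them one at a time on a torus.

Let $\mathcal R$ be the effective resistance across a bond $\ell$. Raising $\hat c_\ell$ by $\delta$ changes the field to

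$$\mathbf v_f-\theta\,\tau_f\,\mathbf v_\ell,\qquad\theta=\frac{\delta\mathcal R}{1+\delta\mathcal R}.$$

Here $\tau_f$ is the voltage across $f$ when unit voltage is applied across $\ell$, so $|\tau_f|\le1$. There are two consequences.

- No $\mathbf v_f$ changes by more than $|\mathbf v_\ell|$.
- Since $\mathbf v_\ell\times\mathbf v_\ell=0$, the area $A_t$ is affine in $\theta$. By (F2) it is non-negative for all $\theta\in[0,1)$. So it falls by at most the factor $1+\delta\mathcal R$.

Also, $\mathcal R$ is at most the resistance of any path between the ends of $\ell$.

First raise the three bonds $i_kp_k$. Their fields tend to zero, so $A_t$ changes by $o(1)$.

Next raise the bond 12. In $\omega_0$ the tips are joined to one another by open paths, of length at most some $N$ that does not depend on $\beta$. The bonds $i_1p_1$ and $i_2p_2$ are at least as strong as the final bond 12. The loss factor is therefore at most

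$$3+N\hat c_{12}\le(3+N)\,e^{\beta(G_*-G_{12})_+}.$$

The bond 13 is treated in the same way. The bond 23 then costs at most a factor 3, by the path through $i_1$.

Each of the nine remaining bonds joins some $i_k$ to a shallow site adjacent to a tip $p_j$. The path from $i_k$ through $i_j$ and $p_j$ to that site has at most three bonds, each at least as strong as the bond being raised. Each such bond therefore costs at most a factor 4.

Let the torus grow, using (F1) for $\omega_0$ and $\omega$. We obtain

$$A_t(\omega)\ge\frac{e^{-\beta\Lambda}}{C(3+N)^2}\,\big[A_t(\omega_0)-o(1)\big],$$

where $o(1)$ tends to zero in probability. The arrangements $\omega$ have positive probability, independent of $\beta$. This proves Eq. (19).

All terms in the numerator of Eq. (9) are non-negative, so nothing cancels. Combining Eqs. (5), (18) and (19) gives the doping law.

**Result 2.** *On the triangular lattice, let non-degenerate carriers move among finitely many species whose levels span less than $4W$. At every regular composition, $\mu_H>0$ and*

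$$\ln\mu_H=-\beta E_\mu+O(\ln\beta),\qquad\ln R_H=\beta(G_*-E_F-E_\mu)+O(\ln\beta),$$

*where the minimum in*

$$E_\mu=\min_{\varepsilon_1\le\varepsilon_2\le\varepsilon_3}\Big\{G_{123}-G_*+(G_*-G_{12})_++(G_*-G_{13})_+\Big\}\tag{20}$$

*runs over the levels present in the alloy.*

Composition enters only through $G_*$. Since $\Lambda$ is at least $G_*$ minus the mean of the three bond barriers, Eq. (6) shows that the braces are at least $W/3+D_t/16W$. For three equal levels $\varepsilon$ they equal $W/3+|\varepsilon+W-G_*|$. Hence

$$\frac W3\le E_\mu\le\frac W3+\min_\varepsilon|\varepsilon+W-G_*|.\tag{21}$$

The Friedman–Holstein exponent survives exactly when $G_*-W$ is a level of one of the species. In any case, $E_\mu$ exceeds $W/3$ by at most half the largest gap between successive levels.

### 2.6. Special cases in three dimensions

In three dimensions harmonic areas have no definite sign, but two cases can still be solved. The arguments also hold for $d=2$.

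Consider a host with a concentration $x$ of dopants of finitely many species. Normalize $\hat c=1$ on host–host bonds, and call all other bonds *dopant bonds*. A superscript 0 denotes the pure host at the same $E_F$.

Let $p_2$ be the site percolation threshold of the lattice when sites up to two steps apart count as connected. For $x<p_2$, clusters of dopant bonds have exponential tails [19]. Collapsing each to its centroid gives a trial field $\mathbf w$ that vanishes on dopant bonds and has finite energy.

**Traps.** Suppose every dopant level lies below the host level by less than $4W$, and $x<p_2$. On dopant bonds $\hat c$ increases exponentially with $\beta$. So $Q(\beta)$ is increasing and is bounded by the energy of $\mathbf w$.

By weak lower semicontinuity, its limit is the minimal energy with all dopant bonds short-circuited. Write this limit as $\Sigma(x)Q^0$.

Use the minimizer at $\beta$ as a trial field at $\beta/2$. This gives

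$$Q(\beta)-Q(\beta/2)\ge(1-e^{-\beta/C})\,Q_{\rm dop}(\beta),$$

where $Q_{\rm dop}$ is the energy on dopant bonds. Hence $Q_{\rm dop}\to0$.

By Eq. (11), triads containing a dopant contribute nothing to $\sigma_H/\sigma_H^0$ in the limit. For mixed triads this is because $D_t>0$, and for all-dopant triads it is because $Q_{\rm dop}\to0$. By Eq. (10), their total absolute area also tends to zero. The sum rule (14) then assigns the entire geometric area to host triads, so $\sigma_H/\sigma_H^0\to1$.

**Dilute dopants of any kind.** For small $x$, $\langle\sum|\mathbf w-\mathbf r|^2\rangle\le Cx$, with $C$ depending only on the lattice. We also need a trial current.

Fill the holes of each nearest-neighbour cluster of dopants, and keep the maximal filled clusters. The outer boundary of each consists of host sites. It is connected, because triangles generate the cycles of the lattice [20].

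Remove the uniform flow $\mathbf r$ from all bonds touching the filled cluster. This leaves sources of total strength zero on the boundary, which we cancel by a flow within the boundary. The correction is polynomial in the cluster size, and each bond is affected by boundedly many clusters. The result is a stationary divergence-free flow $\mathbf h$ that vanishes on dopant bonds, with $\langle\sum|\mathbf h-\mathbf r|^2\rangle\le Cx$.

The mean-zero gradient $\mathbf w-\mathbf v$ is orthogonal to the divergence-free field $\hat c\mathbf v-\mathbf h$. This gives the Prager–Synge bound [21]

$$\Big\langle\sum\hat c\,|\mathbf v-\mathbf w|^2\Big\rangle\le\Big\langle\sum\hat c^{-1}|\hat c\,\mathbf w-\mathbf h|^2\Big\rangle\le Cx .$$

Thus $Q_{\rm dop}\le Cx$, and $\mathbf v-\mathbf r$ has mean square at most $Cx$ on host bonds. By Cauchy–Schwarz, host bonds and host triads give their pure values up to a relative error $C\sqrt x$. By Eq. (11), the other triads contribute at most $Cx$.

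**Result 3.** *Let non-degenerate carriers move on the fcc or triangular lattice.*

*(a) For traps of depth less than $4W$ and $x<p_2$, as $\beta\to\infty$,*

$$\frac{\rho}{\rho^0}\to\frac1{\Sigma(x)},\qquad\frac{R_H}{R_H^0}\to\frac1{\Sigma(x)^2},\qquad\frac{\mu_H}{\mu_{FH}}\to\frac1{\Sigma(x)}.\tag{22}$$

*(b) There are constants $x_0>0$ and $C$, depending only on the lattice, such that for $x<x_0$, all dopant levels and all temperatures,*

$$1-C\sqrt x\le\mu_H/\mu_{FH}\le1.\tag{23}$$

In both cases $E_\mu=W/3$ exactly.

## 3. Discussion

### 3.1. Doping curves

Take a binary layer with deep ions at level 0 and concentration $p$, and shallow ions at level $\Delta<4W$. There are three regular ranges of $p$.

- For $p>1/2$, the shallow ions are subcritical [19], and $G_*=W$.
- For $p<p_2$, the bonds touching deep ions are subcritical, and $G_*=W+\Delta$.
- For $p_2<p<1/2$, the deep–deep bonds are subcritical and the mixed bonds are critical, so $G_*=(4W+\Delta)^2/16W$.

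In the last range, the exponential tail of the weak clusters comes from standard planar theory. Infinite open and dual clusters cannot coexist, and the transition is sharp for monotone local functions of independent variables [22].

This range is not empty. Call a site of the doubled lattice good if it holds a deep ion, or if its neighbours in three fixed alternate directions all do. These events are independent, with probability $p+(1-p)p^3$. The deep ions of neighbouring good sites are connected at range two. Hence $p_2\le0.46$.

In this range, the braces in Eq. (20) exceed $W/3$ by the following amounts for zero, one, two and three shallow ions:

$$\frac\Delta2+\frac{\Delta^2}{16W},\qquad\frac\Delta3+\frac{\Delta^2}{12W},\qquad\frac\Delta6+\frac{\Delta^2}{48W},\qquad\frac\Delta2-\frac{\Delta^2}{16W}.$$

The third is the smallest. At fixed carrier density, $E_F$ tends to the deep level. The activation energies $E_\rho$, $E_\mu$ and $E_H=E_\rho-E_\mu$ of $\rho$, $1/\mu_H$ and $R_H$ are then:

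| Deep ions | $E_\rho$ | $E_\mu$ | $E_H$ |
|---|---|---|---|
| $p>1/2$ | $W$ | $W/3$ | $2W/3$ |
| $p_2<p<1/2$ | $(4W+\Delta)^2/16W$ | $(4W+\Delta)^2/48W$ | $(4W+\Delta)^2/24W$ |
| $0<p<p_2$ | $W+\Delta$ | $W/3$ | $2W/3+\Delta$ |

None of these follows an average ionization energy. The activation energy of the Hall mobility is not even monotonic in doping. In the middle range $E_H=\frac23E_\rho$ exactly, although $E_\rho$ is no longer the polaron barrier.

### 3.2. Manganites

The Mn ions form a cubic lattice, on which triads require transfer along face diagonals. Equation (12) covers this geometry at any carrier concentration and for any frozen core spins. So when both quantities follow Arrhenius laws,

$$E_\rho-E_H\ge W/3 .$$

The equal activation energies of Eq. (1) therefore cannot describe polarons of this kind, whatever the doping. Pressure changes $a$, $J$, $W$ and the levels, and a magnetic field also reorients the core spins, but the inequality still holds.

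The table bears on the two-thirds ratio of Ref. [4]. On the triangular lattice that ratio occurs with $E_\rho$ anywhere between $W$ and $4W$. By itself, it neither measures $W$ nor shows that disorder is unimportant.

The table also shows that substitution in either direction can only raise $E_\rho$ above $W$. Reference [1] needed a fractional Cr valence to explain why an ion of lower ionization energy increases the resistivity. In a hopping model no such adjustment is required, because that ion acts as an obstacle.

### 3.3. Diluted magnetic semiconductors

The cation sublattices of zincblende and rocksalt compounds are fcc. Results 1 and 3 apply to them when the carriers are small polarons on that sublattice. Equation (23) then says that dilute dopants may change $\rho$ by an exponentially large factor, through $E_F$, while leaving $\mu_H$ almost unchanged.

The holes in (Ga,Mn)As are not usually described as small polarons, and no claim is made for them. Equation (13) supplies a test: a Hall mobility above $\mu_{FH}$ excludes this mechanism regardless of disorder.

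## 4. Conclusions

For small polarons, the doping dependence of both the resistivity and the Hall resistance can be derived from the ionization energies of the individual ions. The Friedman–Holstein mobility is a sharp upper limit for the full many-carrier problem in two and three dimensions. Equation (20) gives the exact Hall activation energy of a doped layer, and Eqs. (22) and (23) give the Hall law in three dimensions for traps and for dilute dopants.

The model assumes classical phonons, non-adiabatic nearest-neighbour hops and no intersite Coulomb interaction. Low temperature here means that $k_BT$ is small compared with $W$ and the barrier differences. Results 2 and 3 also assume non-degenerate carriers. I have not proved Eq. (20) for a continuous distribution of levels, where Eq. (21) suggests $E_\mu=W/3$. Nor have I proved it for general compositions in three dimensions, where contributions of opposite sign may cancel [12].
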